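\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\hr}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\x}{\mathbf x}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sep}{sep}

\title{The Source Coding Theorem for Ergodic Quantum Lattice Sources with Mixed Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a coding theorem for ergodic quantum sources on $\zz^\nu$ with mixed signal states, when the sender knows the message and shares randomness with the receiver. The optimal compression rate is the same for every error tolerance in $(0,1)$, and for global and local fidelity. It has long been asked whether this rate is the Holevo information. For non-degenerate messages we show that it is if and only if the signals are pure up to a classical label and a fixed ancilla. In particular the Holevo rate is out of reach for every family of non-commuting faithful signals. The gap can be arbitrarily large.
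\end{abstract}

\section{Introduction}

By the Shannon-McMillan theorem, $n$ letters of an ergodic source with entropy $h$ can be stored in a memory of size about $e^{nh}$, and an essentially smaller memory fails with probability close to one. There is a variant with noise, in which the receiver has to produce a noisy copy of the message with prescribed statistics. If the two parties share random bits, the entropy is then replaced by the mutual information between message and copy \cite{bsst,winter02}. In this introduction we speak of chains; the results hold on $\zz^\nu$.

A quantum source emits a signal state $\rho_x$ for each letter $x$ of the message. Bjelakovi\'c, Kr\"uger, Siegmund-Schultze and Szko\l a \cite{bkss} showed that an ergodic quantum state with mean entropy $s$ is concentrated on a subspace of dimension about $e^{ns}$, and on no essentially smaller one. For pure signals this solves the storage problem \cite{bs}, extending Schumacher's theorem \cite{schumacher}. For mixed signals $s$ is only an upper bound, because the receiver can produce part of the noise himself. The natural candidate for the true rate is the quantum mutual information between message and signals, that is, the mean Holevo information $\chi$.

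We prove that a sharp rate $r$ exists for every ergodic message process and all signals, with a strong converse and independently of the fidelity criterion. We then determine when $r=\chi$. For qubit signals and independent letters, for instance, this happens only if all signals are pure or all of them commute.

\medskip
The problem goes back to the years after Schumacher's work. Horodecki \cite{horodecki98} proved that no code does better than $\chi$. Barnum, Caves, Fuchs, Jozsa and Schumacher \cite{barnum} compared global and local fidelity criteria and discussed the question whether $\chi$ can be reached; see also \cite{winter02}, and \cite{mosonyi} for stationary sources. For commuting signals and a sender who knows the message, the answer is positive once shared randomness is allowed \cite{dvc,winter02}.

The \emph{blind} problem, in which the sender holds only the signals, was solved for independent letters by Koashi and Imoto \cite{ki}. Their decomposition of a family of states also appears in our answer. The present paper is about the \emph{visible} problem, in which she knows the message.

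For visible coding of independent letters without shared randomness, Horodecki \cite{horodecki00} and Hayashi \cite{hayashi} expressed the optimal rate as a regularized entropy of extensions. Per-letter error criteria are studied in \cite{kkl}. The formula we use for $r$ is the natural modification of those in \cite{horodecki00,hayashi}. Such formulas contain a limit over auxiliary systems of unbounded size, and by themselves they do not decide whether the rate equals $\chi$.

With unlimited shared entanglement, $\chi/2$ qubits per letter suffice \cite{rsp,qrst}. Without entanglement a single signal may be almost incompressible \cite{jrs,nayak}, but these one-shot bounds do not control the rate for long messages. To our knowledge it was open whether $\chi$ is always achievable with shared randomness, and whether local and global fidelity then give the same rate.

\medskip
We now describe the two main steps informally.

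a) \emph{From local to global fidelity.} A code with correct one-site marginals may produce strongly correlated outputs. If we use many copies of it and permute the sites at random, these correlations survive only in the Gaussian fluctuations of sums of one-site observables. The sender can alter those fluctuations at no cost in rate. She cools them by weak measurement and feedback, and then reheats them to the covariance of the product state. Once two moments agree, a Lindeberg replacement argument gives closeness in trace norm.

b) \emph{Rigidity at the Holevo rate.} If $r=\chi$, then the systems held by the receiver tell him almost nothing about the message beyond what the signals do, and given the message they are almost pure. Reveal all but a small random fraction of the letters, and look at one site. The first property produces a channel that preserves all signals. The second forces this channel to break entanglement on the support of each signal. Such a channel exists only for very special signals.

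Several ingredients are borrowed. Fluctuation observables are those of the quantum central limit theorem \cite{gvv}, and feedback cooling comes from quantum control \cite{wm}. We also use Hoeffding's decomposition \cite{hoeffding}, rejection sampling as in \cite{hjmr}, polynomial filters as in \cite{aklv}, the chain rule in random order familiar from coding theory \cite{mmu}, and conditioning on measurement outcomes as in \cite{bh}.

\section{The Main Results}

We first fix the setting. Logarithms are natural, and the trace distance is $\frac12\|\cdot\|_1$. We write $S$ for von Neumann entropy, $H$ for Shannon entropy and $I$ for mutual information.

Let $\X$ be a finite alphabet and $(\rho_x)_{x\in\X}$ a family of density operators, the \emph{signals}, on a Hilbert space $\hr$ of dimension $d$. Let $P$ be an ergodic translation invariant probability measure on $\X^{\zz^\nu}$ with mean entropy $h$. Each site $i$ carries the algebra $\A=C(\X)\otimes\mathcal B(\hr)$, with classical part $X_i$ and quantum part $B_i$. On a finite set $V\subset\zz^\nu$ the source is in the state
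\[
\Psi_V=\sum_{\x\in\X^V}P(\x)\,|\x\rangle\langle\x|\otimes\rho_\x,
\qquad \rho_\x=\bigotimes_{i\in V}\rho_{x_i}.
\]
Put $\Lambda=\Lambda(n)=\{0,\dots,n-1\}^\nu$ and $N=n^\nu$. The letters $X$ and $B$ without index refer to all sites under consideration. If $s$ is the mean entropy of the quantum part, the \emph{mean Holevo information} is
\[
\chi=\lim_{n\to\infty}\frac1N\,I(X:B)_{\Psi_\Lambda}=s-\E\,S(\rho_{X_0}).
\]

A \emph{code of dimension $K$} on $\Lambda$ consists of a finite probability space $(\mathcal W,\mu)$, states $\sigma_{\x,w}$ on $\cc^K$, and channels $D_w$ from $\cc^K$ to $\hr^{\otimes\Lambda}$. Here $w$ is the shared randomness, whose amount is not restricted. The output for the message $\x$ is
\[
\hat\rho_\x=\sum_w\mu(w)D_w(\sigma_{\x,w}).
\]
Let $\hat\Psi$ be the state $\Psi_\Lambda$ with $\hat\rho_\x$ in place of $\rho_\x$. The \emph{error} of the code is $\frac12\|\hat\Psi-\Psi_\Lambda\|_1$, and we set
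\[
\beta_{\eps,n}=\min\{\log K:\ \text{some code of dimension $K$ on $\Lambda(n)$ has error}\le\eps\}.
\]

For a state $\tau$ on $\Lambda$, let $\bar\tau_V$ be the average of its marginals on the translates of $V$ that lie in $\Lambda$, regarded as a state on $V$. A sequence of codes is \emph{locally faithful} if the averages of $\hat\Psi$ converge to $\Psi_V$ for every finite $V$. This is much weaker than vanishing error.

An \emph{extension} of a state $\tau$ on finitely many sites is a state
\[
\omega=\sum_{\x,w}\pi(\x,w)\,|\x,w\rangle\langle\x,w|\otimes\omega^{\x,w}
\]
on $XWBE$ whose marginal on $XB$ is $\tau$. Here $W$ is any finite classical system and $E$ any finite dimensional quantum system. Define
\[
R_n=\inf\{I(X:W)+S(BE|W)\},
\]
where the infimum is over all extensions of $\Psi_{\Lambda(n)}$.

\begin{theorem}[Coding Theorem for Mixed Signals]\label{coding}
For every ergodic $P$ and all signals the following hold.
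\begin{enumerate}
\item The limit $r=\lim_n R_n/N$ exists, and $r\ge\chi$.
\item For every $\eps\in(0,1)$ we have $\lim_n\beta_{\eps,n}/N=r$.
\item Every locally faithful sequence of codes, of dimensions $K_n$, satisfies $\liminf_n\frac1N\log K_n\ge r$. If $P$ is a product measure, convergence for $V=\{0\}$ is enough.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} \emph{Item 2 is the analogue for mixed signals of the statement in \cite{bkss} about the minimal dimension of a subspace of probability $1-\eps$. The last sentence of item 3 covers the criterion in which each output signal is compared separately with its target.}

\medskip
Let $\hr_0$ be the support of $\sum_x\rho_x$. We call the signals \emph{sectorwise pure} if there is a decomposition $\hr_0=\bigoplus_j\mathcal K_j\otimes\mathcal L_j$ such that
\begin{equation}\label{sector}
\rho_x=\bigoplus_j q(j|x)\,|\varphi_{j,x}\rangle\langle\varphi_{j,x}|\otimes\vartheta_j .
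\end{equation}
Here $q(\cdot|x)$ is a probability vector, $\varphi_{j,x}\in\mathcal K_j$ is a unit vector, and the states $\vartheta_j$ on $\mathcal L_j$ do not depend on $x$. Pure signals and commuting signals are the two extreme cases.

We call $P$ \emph{non-degenerate} if, with positive probability, the conditional law of $X_0$ given all other letters charges every letter. Product measures with full support, Markov chains with positive transition probabilities and Gibbs measures for summable potentials have this property.

\begin{theorem}[Attainability of the Holevo Rate]\label{holevo}
If the signals are sectorwise pure, then $r=\chi$ for every ergodic $P$. If they are not, then $r>\chi$ for every non-degenerate ergodic $P$.
\end{theorem}

\noindent\textbf{Remark:} \emph{If one signal is faithful, then \eqref{sector} forces $\dim\mathcal K_j=1$. So for non-degenerate $P$ we then have $r=\chi$ exactly when all signals commute. Some hypothesis on $P$ is needed, since $h=0$ gives $r=\chi=0$ for any signals.}

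\medskip
The next example shows that the gap is unbounded. It determines $r$ up to about one qubit.

\begin{proposition}\label{pauli}
Let $\hr=(\cc^2)^{\otimes 2k}$, so that $d=4^k$. Let $\X$ consist of the self-adjoint Pauli strings other than $\pm1$, taken with both signs, and put $\rho_x=(1+x)/d$. For independent uniformly distributed letters,
\[
\chi=\log2,\qquad \tfrac12\log(d-d^{-1})\le r\le\tfrac12\log d+\log2 .
\]
\end{proposition}

\section{Proofs of the Main Results}

The central tool for Theorem \ref{coding} is Theorem \ref{global}, which upgrades correct one-site marginals to closeness in trace norm. Lemma \ref{direct} turns this into codes for ergodic messages, and Lemma \ref{filter} gives the converse. Theorem \ref{holevo} then follows from Lemmas \ref{monogamy} and \ref{rigid}.

Besides standard entropy inequalities, Uhlmann's theorem, the gentle measurement lemma and the classical Shannon-McMillan theorem on $\zz^\nu$ \cite{ow}, we use three quoted results.
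\begin{enumerate}
\item[(A)] \emph{Continuity} \cite{winter16}. If two states on $Q_1Q_2$ have trace distance at most $\eta$ and $\dim Q_1\le D$, their conditional entropies $S(Q_1|Q_2)$ differ by at most
\[
\phi_D(\eta)=2\eta\log D+(1+\eta)\log(1+\eta)-\eta\log\eta .
\]
The function $\phi_D$ is concave and increasing, and it tends to $0$ at $0$.
\item[(B)] \emph{Recovery} \cite{fr}. For every state $\tau$ on $XBF$ there is a channel $\mathcal R$ from $B$ to $BF$ with $\|\tau-\mathcal R(\tau_{XB})\|_1\le2\sqrt{I(X:F|B)}$.
\item[(C)] \emph{Fixed points} \cite{lindblad,hjpw}. If a channel on a finite dimensional space has a faithful invariant state, the Ces\`aro means of its powers converge to a channel of the form $a\mapsto\bigoplus_j\tr_{\mathcal L_j}(\Pi_ja\Pi_j)\otimes\vartheta_j$. Here the $\Pi_j$ are the projections of a decomposition $\bigoplus_j\mathcal K_j\otimes\mathcal L_j$, and the $\vartheta_j$ are states.
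\end{enumerate}

Define the \emph{cost} of a state $\tau$ on $k$ sites by
\[
c(\tau)=\inf\{S(BE|W)-H(X|W)\},
\]
the infimum being over its extensions. Thus $R_n=H(X_\Lambda)+c(\Psi_\Lambda)$ and $-k\log|\X|\le c(\tau)\le k\log d$. The cost is invariant under permutations of the sites and subadditive on tensor products. It is convex, since the label of a mixture can be put into $W$. Discarding a site raises it by at most $\log|\X|$, since $B_i$ can be moved into $E$. We also need the following observation.
\begin{enumerate}
\item[(D)] In an extension, apply a unitary depending on $X$ to a tensor factor $Q_1$ of $BE$ with $\dim Q_1\le D$. If this moves the extension by at most $\eta$ in trace distance, then $S(BE|W)$ changes by at most $\phi_D(\eta)$.
\end{enumerate}
This follows from (A), because the joint marginal of $W$ and the complementary factor does not change.

Let $\varrho$ be a state on $\A$ that gives positive weight to every letter. Write $\bar\tau$ for the average one-site marginal of $\tau$, and call $\tau$ \emph{centred} if $\bar\tau=\varrho$. A number $\alpha$ is \emph{attainable} for $\varrho$ if for every $\eta>0$ there is a state $\tau$ on some number $k$ of sites with
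\[
c(\tau)\le k(\alpha+\eta),\qquad\|\bar\tau-\varrho\|_1\le\eta .
\]
By $\Sym$ we denote the average over all permutations of the sites.

\begin{theorem}\label{global}
Let $\alpha$ be attainable for $\varrho$, and let $\alpha'>\alpha$ and $\eps>0$. Then there is a centred state $\tau$ on some number $k$ of sites such that $c(\tau)<k\alpha'$ and
\[
\limsup_{m\to\infty}\|\Sym(\tau^{\otimes m})-\varrho^{\otimes km}\|_1\le\eps .
\]
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{global}:}
Fix $\alpha''\in(\alpha,\alpha')$. Call a state on $k$ sites \emph{cheap} if it is centred and its cost is less than $k\alpha''$. Let $e=\sum_x|x\rangle\langle x|\otimes e_x$ be the support projection of $\varrho$, and put $\A_0=e\A e$. Then $\varrho$ is faithful on $\A_0$, and centred states live on tensor powers of $\A_0$.

\medskip
\emph{Step 1: cheap states exist.} Take $\tau$ as in the definition of attainability, with a nearly optimal extension. The probabilities $\eta_i$ that site $i$ lies outside $e$ have average at most $\eta$.

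For each $i$ add to $E$ a system $E_i=\cc|0\rangle\oplus\hr$ in the state $|0\rangle$. Choose unit vectors $v_x\in e_x\hr$. If $X_i=x$, apply to $B_iE_i$ a unitary that fixes $v\otimes|0\rangle$ for $v\in e_x\hr$ and maps $v\otimes|0\rangle$ to $v_x\otimes v$ for $v\perp e_x\hr$. This moves the extension by at most $2\sqrt{\eta_i}$ in trace distance and does not change the other $\eta_j$.

We do this site after site. By (D) and concavity we obtain a state $\tau_1$ on $\A_0^{\otimes k}$ with
\[
c(\tau_1)\le k\big(\alpha+\eta+\phi_{d(d+1)}(2\sqrt\eta)\big),\qquad
\|\bar\tau_1-\varrho\|_1\le\eta+4\sqrt\eta .
\]
Fix a small $\theta>0$. If $\eta$ is small enough, $\zeta=\varrho+\frac{1-\theta}{\theta}(\varrho-\bar\tau_1)$ is a state on $\A_0$. The mixture $(1-\theta)\tau_1+\theta\zeta^{\otimes k}$ is centred. Its cost is at most $(1-\theta)c(\tau_1)+\theta k\log d$, so it is cheap for suitable $\theta$ and $\eta$.

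\medskip
\emph{Step 2: displacing the fluctuations.} Let $\hh$ be the real space of self-adjoint $a\in\A_0$ with $\varrho(a)=0$. Put
\[
\langle a,b\rangle=\operatorname{Re}\varrho(ab),\qquad \sigma(a,b)=\operatorname{Im}\varrho(ab).
\]
For unit vectors $a,b$ faithfulness gives $2\mp2\sigma(a,b)=\varrho((a\pm ib)^*(a\pm ib))>0$. Hence $|\sigma(a,b)|\le\varsigma|a||b|$ with some $\varsigma<1$.

On $M$ sites write $\xi(a)=M^{-1/2}\sum_ia_i$, where $a_i$ is $a$ acting at site $i$. For a centred state $\tau$ define a positive operator $\Gamma_\tau$ on $\hh$ by
\[
\langle a,\Gamma_\tau b\rangle=\operatorname{Re}\tau(\xi(a)\xi(b)).
\]
It does not change when $\tau$ is replaced by a tensor power, and $\Gamma_\varrho=1$.

Suppose that for arbitrarily large $M$ we have states $\tau_\lambda$ on $\A_0^{\otimes M}$ and vectors $z_\lambda\in\hh$, indexed by a finite random label $\lambda$. Suppose that $z_\lambda$ and $\E\,\tau_\lambda(\xi(a)^2)$ stay bounded, and that
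\begin{equation}\label{mean}
\E\,[\tau_\lambda(\xi(a))+\langle z_\lambda,a\rangle]=0\qquad(a\in\hh).
\end{equation}
Put $M'=\lceil M^{2/3}\rceil$. For large $M$ there is a state $\zeta_\lambda$ on $\A_0$ with $\zeta_\lambda(a)=\sqrt M\langle z_\lambda,a\rangle/M'$ for $a\in\hh$. By \eqref{mean}, the state $\tau'=\E[\tau_\lambda\otimes\zeta_\lambda^{\otimes M'}]$ is centred. Given $\lambda$, the sum of the $a_i$ over the new sites has mean $\sqrt M\langle z_\lambda,a\rangle$ and variance $O(M')$. Therefore
\begin{equation}\label{displace}
\begin{split}
c(\tau')&\le\E\,c(\tau_\lambda)+o(M),\\
\langle a,\Gamma_{\tau'}a\rangle&=\E\,\tau_\lambda\big((\xi(a)+\langle z_\lambda,a\rangle)^2\big)+o(1).
\end{split}
\end{equation}

\medskip
\emph{Step 3: there are cheap states with $\Gamma_\tau$ arbitrarily close to $1$.} Let $\tau$ be cheap on $k$ sites. Suppose that $\Gamma_\tau$ has an eigenvalue $\gamma\ge1$, with unit eigenvector $u$. We construct a cheap state for which $\tr\Gamma$ is smaller by a fixed amount. Put
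\[
t=\log\frac{2}{1+\varsigma^2}>0,\qquad 4\theta^2\gamma=t,\qquad M=km,\qquad Y=\theta\,\xi(u).
\]
Measure $\tau^{\otimes m}$ with the Kraus operators $(\cos Y+\lambda\sin Y)/\sqrt2$, $\lambda=\pm1$. Let $\tau_\lambda$ be the conditional states.

We first bound their cost. The measurement is realized by adding a qubit $|0\rangle$ to $E$, applying $\exp(-iY\otimes\sigma_y)$ with the Pauli matrix $\sigma_y$, and measuring the qubit. This unitary is a product of $M$ unitaries. Each acts on one $B_i$ and the qubit, depends on $X_i$, and is within $O(M^{-1/2})$ of the identity. By (D), $S(BE|W)$ grows by $o(M)$ in total. Measuring the qubit and moving the outcome into $W$ raises $S(BE|W)-H(X|W)$ by at most $2\log2$. Thus
\begin{equation}\label{meascost}
\E\,c(\tau_\lambda)\le m\,c(\tau)+o(M).
\end{equation}

Next we compute moments as $m\to\infty$. The state $\E\,\tau_\lambda$ is the equal mixture of the two states $e^{\pm iY}\tau^{\otimes m}e^{\mp iY}$. Expanding at each site gives, in operator norm,
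\[
e^{\mp iY}\xi(a)e^{\pm iY}=\xi(a)\mp\frac{i\theta}{M}\sum_j[u_j,a_j]+O(M^{-1/2}).
\]
In the state $\tau^{\otimes m}$ the average $\frac1M\sum_j[u_j,a_j]$ converges in mean square to $2i\sigma(u,a)$. Hence
\[
\E\,\tau_\lambda(\xi(a))\to0,\qquad
\E\,\tau_\lambda(\xi(a)^2)\to\langle a,\Gamma_\tau a\rangle+4\theta^2\sigma(u,a)^2 .
\]
The Kraus operators commute with $\xi(u)$, and their squares differ by $\sin2Y$. Also $\xi(u)$ is a normalized sum of $m$ independent centred observables. So the classical central limit theorem gives $\E\lambda\to0$ and
\[
\E[\lambda\,\tau_\lambda(\xi(u))]=\tau^{\otimes m}(\xi(u)\sin2Y)\to\kappa:=2\theta\gamma e^{-2\theta^2\gamma}.
\]

Now apply Step 2 with $z_\lambda=-\lambda\kappa u+z_0$, where $z_0=o(1)$ is chosen so that \eqref{mean} holds exactly. By \eqref{meascost} and \eqref{displace}, the resulting state $\tau'$ is cheap for large $m$. Summing \eqref{displace} over an orthonormal basis of $\hh$, we find
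\begin{align*}
\limsup_m\tr\Gamma_{\tau'}-\tr\Gamma_\tau
&\le4\theta^2\varsigma^2-2\kappa^2+\kappa^2\\
&=\frac t\gamma\Big(\varsigma^2-\gamma^2\,\frac{1+\varsigma^2}{2}\Big)
\le-\frac{t(1-\varsigma^2)}{2}.
\end{align*}
Traces of positive operators are non-negative. So after finitely many repetitions we reach a cheap $\tau$ with $\Gamma_\tau\le1$.

Finally apply Step 2 once more, with $\tau_\lambda=\tau^{\otimes m}$ and with a random vector $z_\lambda$ of mean zero and covariance $1-\Gamma_\tau$. The resulting states are cheap for large $m$, and their covariances tend to $1$.

\medskip
\emph{Step 4: replacement.} Choose an integer $q$ with $(q\alpha''+\log d)/(q+1)<\alpha'$. Let $\tau$ be cheap on $k$ sites with $\|\Gamma_\tau-1\|\le\eta$.

On $\A_0^{\otimes j}$ use the Hilbert norm $\|\Delta\|_\varrho^2=\tr\big(\Delta^*(\varrho^{\otimes j})^{-1}\Delta\big)$. It dominates the trace norm by the Cauchy-Schwarz inequality, and it is multiplicative on tensor products. On one site, $\varrho$ is a unit vector orthogonal to all traceless operators. Hence there is an orthogonal expansion
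\[
\tau-\varrho^{\otimes k}=\sum_{\emptyset\ne J\subset\{1,\dots,k\}}\Delta_J\otimes\varrho^{\otimes J^c},
\]
where each one-site partial trace of $\Delta_J$ vanishes. The operator $\Delta_J$ is determined by its pairings with products of elements of $\hh$, and these agree with those of $\tau$.

Let $\Delta^{(j)}=\sum_{|J|=j}\Sym\Delta_J$, regarded as an operator on $j$ sites. Since $\tau$ is centred, $\Delta^{(1)}=0$ and
\[
\tr\big(\Delta^{(2)}\,a\otimes b\big)=\frac12\sum_{i\ne j}\tau(a_ib_j)=\frac k2\langle a,(\Gamma_\tau-1)b\rangle\qquad(a,b\in\hh).
\]
So $\|\Delta^{(2)}\|_\varrho\le Ck\eta$, where $C$ depends only on $\varrho$.

Add $km$ sites in the state $\varrho$ and symmetrize. Then $\Delta^{(j)}$ is spread evenly over all $j$-element sets of sites, and these copies are orthogonal. Consequently
\begin{equation}\label{swap}
\begin{split}
\big\|\Sym\big((\tau-\varrho^{\otimes k})\otimes\varrho^{\otimes km}\big)\big\|_1
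&\le\sum_{j=2}^k\binom{k+km}{j}^{-1/2}\|\Delta^{(j)}\|_\varrho\\
&\le\frac{2C\eta}{m}+O(m^{-3/2}).
\end{split}
\end{equation}

The state $\tilde\tau=\tau^{\otimes q}\otimes\varrho^{\otimes k}$ is centred, and its cost per site is less than $\alpha'$. Its $m$-th power consists of $qm$ copies of $\tau$ and $km$ copies of $\varrho$. Replace the copies of $\tau$ by $\varrho^{\otimes k}$ one at a time. Full symmetrization is a trace norm contraction and absorbs symmetrization over a subset of the sites. So each replacement changes the symmetrized state by at most the bound \eqref{swap}. The total change is at most $2Cq\eta+O(m^{-1/2})$. Since $q$ and $C$ do not depend on $\eta$, the state $\tilde\tau$ has the required properties when $\eta$ is small. \qed

\medskip
In the next lemma a cube of side $l$ is treated as a single site. Its alphabet consists of the blocks of positive probability.

\begin{lemma}\label{direct}
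Let $\varrho=\Psi_{\Lambda(l)}$, and let $p$ be the law of $X_{\Lambda(l)}$. If $\alpha$ is attainable for $\varrho$, then for every $\eps\in(0,1)$
\[
\limsup_n\frac{\beta_{\eps,n}}{N}\le\frac{H(p)+\alpha}{l^\nu}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{direct}:}
Fix $\delta,\eps'>0$. Take $\tau$ from Theorem \ref{global} with $\alpha'=\alpha+\delta$ and accuracy $\eps'$. Choose an extension of $\tau$ whose entropies $S_0=S(BE|W)$ and $H_0=H(X|W)$ satisfy $S_0-H_0<k\alpha'$. Take $m$ independent copies, permute the $M=km$ sites at random, and record the permutation in $W$. This is an extension $\omega$ of $\Sym(\tau^{\otimes m})$. Let $\pi$ be its law of $(X,W)$.

Let $\Pi_w$ be the spectral projection of the conditional state $\omega^w_{BE}$ for the eigenvalues that are at least $e^{-m(S_0+\delta)}$. Its rank is at most $e^{m(S_0+\delta)}$. By the law of large numbers, $\E\tr(\Pi_W\omega^{X,W})\to1$ and $\pi(X|W)\le e^{-m(H_0-\delta)}$ with probability tending to one.

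Since $\tau$ is centred, $-\frac1M\sum_i\log p(X_i)\to H(p)$ in probability. So $\pi$ is concentrated on at most $e^{M(H(p)+\delta/2)}$ messages, and $\pi(X)\ge e^{-M(H(p)+\delta)}$ with probability tending to one. Hence, with probability tending to one,
\[
\frac{\pi(W|X)}{\pi(W)}=\frac{\pi(X|W)}{\pi(X)}\le L:=e^{M(H(p)+\delta)-m(H_0-\delta)} .
\]
Note that $L\ge1$, because $H_0\le kH(p)$.

Let the parties share $\lceil ML\rceil$ independent samples of $W$. Given $\x$, the sender accepts a sample $w$ with probability $\min\{1,\pi(w|\x)/(L\pi(w))\}$. Put $a(\x)=\sum_w\min\{\pi(w|\x),L\pi(w)\}$, so that $a(X)\to1$ in probability. All samples are rejected with probability at most $e^{-Ma(\x)}$. The law of the first accepted sample $w$ is within $1-a(\x)$ of $\pi(\cdot|\x)$ in total variation.

The sender transmits the index of this sample and the state $\omega^{\x,w}$ projected to the range of $\Pi_w$. If either step fails, she sends something arbitrary. The receiver embeds this range into $BE$ and discards $E$. By the gentle measurement lemma, this code reproduces $\Sym(\tau^{\otimes m})$ with error $o(1)$ when the message has law $\pi$. So for the source $\varrho^{\otimes M}$ its error is at most $\eps'+o(1)$. Its dimension satisfies
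\begin{equation}\label{dim}
\log K\le M(H(p)+\alpha+4\delta)+o(M).
\end{equation}

Now let the sender permute the message by a shared random permutation, which the receiver undoes. The error for a given message is then at most the average error of the previous code over its type class. The types within $M^{-1/3}$ of $p$ carry almost all of $p^{\otimes M}$. So for large $M$ there is such a type $t_M$ for which every message of type $t_M$ has error at most $2\eps'$.

It remains to pass to the ergodic source. Place $l^\nu$ disjoint cubes of side $\lfloor n/l\rfloor$ in $\Lambda$, and label them by $j\in\Lambda(l)$. Fill the cube $j$ with blocks of side $l$ based at points of $j+l\zz^\nu$. The number of blocks is $M_0\sim N/l^\nu$. The remaining $o(N)$ sites are sent uncompressed.

Let $f$ be a function of one block, let $T^j$ denote translation by $j$, and let $\mathcal I$ be the $\sigma$-field of $l\zz^\nu$-invariant events. By the mean ergodic theorem, the average of $f$ over all our blocks converges to
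\[
l^{-\nu}\sum_{j\in\Lambda(l)}\E[f\circ T^j\,|\,\mathcal I].
\]
This function is invariant under all translations, so it equals $\E f$. Thus the empirical law of the blocks converges to $p$ in probability.

Let $M$ be the smallest multiple of $k$ above $(1+\delta)M_0$. With probability tending to one, the sender can append dummy blocks so that the list of blocks has length $M$ and type $t_M$. She uses the code above, and the receiver discards the dummy outputs. The error is at most $2\eps'+o(1)$. The lemma follows from \eqref{dim}, since $\delta$ and $\eps'$ are arbitrary. \qed

\medskip
Call a sequence of states $\tau_n$ on $\Lambda(n)$, with $n$ running through an infinite set, \emph{approximating} if it charges only messages of positive $P$-probability and $(\bar\tau_n)_V\to\Psi_V$ for every finite $V$. Put
\[
c_*=\inf\ \liminf_n\frac{c(\tau_n)}{N},
\]
where the infimum is over all approximating sequences.

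\begin{lemma}\label{filter}
For every $\eps\in(0,1)$ we have $\liminf_n\beta_{\eps,n}/N\ge h+c_*$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{filter}:}
Take a code of dimension $K$ and error at most $\eps$. Stinespring dilations of the channels $D_w$ give an extension $\omega$ of $\hat\Psi$ with $\pi(\x,w)=P(\x)\mu(w)$. For each $w$, all the states $\omega^{\x,w}$ are supported in one subspace $\mathcal V_w$ of dimension $K$.

Fix a finite $V$ and $\eta>0$. Choose self-adjoint contractions $a_1,\dots,a_L\in\A^{\otimes V}$ with $\Psi_V(a_j)=0$ that span this algebra together with $1$. Let $\bar a_j$ be the average of the translates of $a_j$ inside $\Lambda$, and put
\[
A=\frac1L\sum_j\bar a_j^{\,2},\qquad 0\le A\le1 .
\]
Given the message, observables with disjoint supports are uncorrelated in $\Psi_\Lambda$. The conditional mean of $\bar a_j$ is an ergodic average of a centred function of the message. So the mean ergodic theorem gives $\Psi_\Lambda(A)\to0$.

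Let $G$ be the projection onto the messages with $P(\x)\le e^{-N(h-\eta)}$. By the Shannon-McMillan theorem, $\Psi_\Lambda(G)\to1$. For a fixed integer $b$ put $O=G(1-A)^b$. Then $\Psi_\Lambda(O^2)\to1$, so for large $n$
\[
Z:=\hat\Psi(O^2)\ge\Psi_\Lambda(O^2)-\eps\ge\frac{1-\eps}{2}.
\]
Consider $\tau=O\hat\Psi O/Z$, with the extension $O\omega O/Z$. Since $y(1-y)^{2b}\le1/(2b)$ on $[0,1]$, we have
\[
\bar\tau_V(a_j)^2\le L\,\tau(A)\le\frac{L}{b(1-\eps)}.
\]
We can therefore fix $b$, independently of $n$, so that $\|\bar\tau_V-\Psi_V\|_1\le\eta$.

For each message, $O$ is a linear combination of operators acting on at most $2b|V|$ sites. Such operators span a space of dimension at most $(Nd^2)^{2b|V|}$. Applying this space to $\mathcal V_w$ shows that the new extension has $S(BE|W)\le\log K+O(\log N)$.

Its law $\pi'$ satisfies $\pi'(\x,w)\le e^{-N(h-\eta)}\mu(w)/Z$. Since $\E_{\pi'}[-\log\mu(W)]\ge H(W)$, it follows that $H(X|W)\ge N(h-\eta)+\log Z$. Hence
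\[
c(\tau)\le\log K-N(h-\eta)+O(\log N).
\]
Let $V$ exhaust $\zz^\nu$ and $\eta$ tend to $0$, slowly enough, along a subsequence that realizes the lower limit of $\beta_{\eps,n}/N$. This yields an approximating sequence, and the lemma follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{coding}:}
We first check that $l^\nu c_*$ is attainable for $\Psi_{\Lambda(l)}$. Let $(\tau_n)$ be approximating. For $j\in\Lambda(l)$ keep the $(\lfloor n/l\rfloor-1)^\nu$ blocks of side $l$ based at the points of $j+l\Lambda(\lfloor n/l\rfloor-1)$, and discard the other $o(N)$ sites. Then mix over $j$. The resulting state on blocks has cost at most $c(\tau_n)+o(N)$, and its average one-block marginal tends to $\Psi_{\Lambda(l)}$. This proves the claim.

Lemma \ref{direct}, with $l\to\infty$, and Lemma \ref{filter} now give
\[
\lim_n\frac{\beta_{\eps,n}}{N}=h+c_*\qquad\text{for all }\eps\in(0,1).
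\]

The sequence $(\Psi_\Lambda)$ is approximating, so $\liminf R_n/N\ge h+c_*$. For the reverse bound take an optimal code of error $\eps\le1/2$. It has $K\le d^N$, so it can be dilated with $\dim E\le d^{2N}$. The resulting extension has $I(X:W)=0$ and $S(BE|W)\le\beta_{\eps,n}$. Apply Uhlmann's theorem for each message, and dephase $W$. This gives an extension of $\Psi_\Lambda$, on the same spaces, at trace distance at most $\sqrt{2\eps}$. By (A),
\[
R_n\le\beta_{\eps,n}+2\sqrt{2\eps}\,N\log(|\X|d^3)+O(1).
\]
Letting $\eps\to0$ shows that $r$ exists and equals $h+c_*$. For every extension of $\Psi_\Lambda$ the chain rule gives
\begin{equation}\label{excess}
I(X:W)+S(BE|W)=I(X:B)+I(X:EW|B)+S(BE|XW).
\end{equation}
The last two terms are non-negative, so $r\ge\chi$. This proves items 1 and 2.

For any code, dilation gives $c(\hat\Psi)\le\log K-H(X_\Lambda)\le\log K-Nh$. For a locally faithful sequence the states $\hat\Psi$ are approximating, which proves the first part of item 3. If $P$ is a product measure and convergence holds for $V=\{0\}$, then $\liminf\frac1N\log K_n-h$ is attainable for $\Psi_{\{0\}}$ whenever it is finite. Lemma \ref{direct} with $l=1$ then gives the second part. \qed

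\medskip
We turn to Theorem \ref{holevo}. Let $\tau$ be a state on $BF$, with a purification on $ABF$. Let $\sep(\tau)$ be the distance, in $\|\cdot\|_1$, of the marginal on $AB$ from the separable states. It does not depend on the purification. By Uhlmann's theorem,
\begin{equation}\label{sepcont}
|\sep(\tau)-\sep(\tau')|\le2\sqrt{\|\tau-\tau'\|_1}.
\end{equation}
If $F$ contains a classical label $z$, then
\begin{equation}\label{seplabel}
\sep\Big(\sum_zp(z)|z\rangle\langle z|\otimes\tau_z\Big)\le\sum_zp(z)\sep(\tau_z).
\end{equation}
Indeed, we may purify so that $A$ holds a copy of $z$, and tracing out $F$ dephases this copy.

For a state $\omega$ on $B_\Lambda E$, write $\sep_i(\omega)$ for this quantity with $B=B_i$ and with $F$ consisting of all the other systems.

\begin{lemma}\label{monogamy}
There is a constant $C_d$ such that every state $\omega$ on $B_\Lambda E$ satisfies
\[
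\frac1N\sum_{i\in\Lambda}\sep_i(\omega)\le C_d\sqrt{S(\omega)/N}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{monogamy}:}
Fix an informationally complete measurement $(M_y)$ on $\hr$, and operators $Q_y$ with $b=\sum_y\tr(M_yb)Q_y$ for all $b$. With $C=\max_y\|Q_y\|_1$, every operator $\Delta$ on $AB$ then satisfies
\[
\|\Delta\|_1\le C\sum_y\|\tr_B(M_y\Delta)\|_1 .
\]
Purify $\omega$ by $A$, order the sites, and let $Y_i$ be the outcome of the measurement on $B_i$. Then
\[
\sum_iI(A:Y_i|Y_{<i})\le S(A)=S(\omega).
\]
The marginal on $AB_i$ is the average of its conditional states given $Y_{<i}$. Replace each conditional state by the product of its marginals. The average is now separable. By the norm bound above, Pinsker's inequality and concavity, it has moved by at most $C\sqrt{2I(A:Y_i|Y_{<i})}$. Averaging over $i$ finishes the proof. \qed

\begin{lemma}\label{rigid}
Let $\kappa>0$. Suppose that for every $\eta>0$ there are a finite dimensional system $F$ and a state $\sum_xp(x)|x\rangle\langle x|\otimes\tau^x$ on $XBF$ such that $I(X:F|B)\le\eta$ and, for all $x\in\X$,
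\[
p(x)\ge\kappa,\qquad\tau^x_B=\rho_x,\qquad\sep(\tau^x)\le\eta .
\]
Then the signals are sectorwise pure.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{rigid}:}
By (B) there is a channel $\mathcal R$ from $B$ to $BF$ with $\|\mathcal R(\rho_x)-\tau^x\|_1\le2\sqrt\eta/\kappa$ for all $x$. Put $\mathcal T=\tr_F\circ\mathcal R$. As $\eta\to0$ we have $\mathcal T(\rho_x)\to\rho_x$, and $\sep(\mathcal R(\rho_x))\to0$ by \eqref{sepcont}.

Let $\psi_x$ be a purification of $\rho_x$ on $B'B$. Applying a dilation of $\mathcal R$ to $\psi_x$ purifies $\mathcal R(\rho_x)$. The purifying system consists of $B'$ and the environment of the dilation. Discarding that environment shows that the distance of $(\mathrm{id}\otimes\mathcal T)(\psi_x)$ from the separable states tends to $0$.

The channels $\mathcal T$ all act on the fixed space $\hr$. By compactness there is one channel $\mathcal T$ such that, for all $x$,
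\[
\mathcal T(\rho_x)=\rho_x\quad\text{and}\quad(\mathrm{id}\otimes\mathcal T)(\psi_x)\ \text{is separable.}
\]
Every vector in $B'\otimes\operatorname{supp}\rho_x$ arises from $\psi_x$ by an operator on $B'$. So $\mathrm{id}\otimes\mathcal T$ maps every such vector state to a separable state.

The channel $\mathcal T$ fixes $\sum_x\rho_x$. It therefore restricts to a channel on $\hr_0$ with a faithful invariant state. Let $\mathcal E$ be the Ces\`aro limit in (C). It fixes the signals, so
\[
\rho_x=\bigoplus_jq(j|x)\,\rho_{j,x}\otimes\vartheta_j
\]
with states $\rho_{j,x}$ on $\mathcal K_j$.

Suppose that $q(j|x)>0$ and that $\rho_{j,x}$ has rank at least two. Take an entangled vector in $B'\otimes\operatorname{supp}\rho_{j,x}$, and tensor it with a unit vector in $\operatorname{supp}\vartheta_j$. Its image under $\mathrm{id}\otimes\mathcal E$ is still entangled, by the form of $\mathcal E$. But $\mathcal E=\mathcal E\circ\mathcal T$, so this image is separable. This contradiction proves \eqref{sector}. \qed

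\medskip
\noindent\textbf{Proof of Theorem \ref{holevo}:}
Suppose that \eqref{sector} holds. Let $W$ record the sector $j$ at each site, and let $E$ purify the corresponding states $\vartheta_j$. Then $S(BE|XW)=0$. This extension is obtained by a channel acting on $B$ alone, which measures the sectors and replaces each $\vartheta_j$ by its purification. So $I(X:EW|B)=0$, and \eqref{excess} gives $r=\chi$.

Conversely, let $P$ be non-degenerate and suppose that $r=\chi$. By \eqref{excess} there are extensions $\omega$ of $\Psi_\Lambda$ with
\begin{equation}\label{small}
I(X:EW|B)+S(BE|XW)\le\gamma_nN,\qquad\gamma_n\to0 .
\end{equation}
We verify the hypothesis of Lemma \ref{rigid}.

By martingale convergence there is a $\kappa>0$ with the following property. For all large cubes $V$ centred at $0$, the context $X_{V\setminus0}$ is \emph{good} with probability at least $\kappa$, meaning that $P(X_0=x|X_{V\setminus0})\ge\kappa$ for every $x$. Given $\eta>0$, fix such a cube with
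\begin{equation}\label{window}
H(X_0|X_{V\setminus0})-H(X_0|X_{\zz^\nu\setminus0})\le\eta .
\end{equation}
Then fix $\theta\in(0,1)$ with $(1-\theta)^{|V|}\ge1/2$ and $C_d\sqrt{\theta\log|\X|}\le\eta/2$.

Give the sites of $\Lambda$ independent uniform labels in $[0,1]$, and let $J_t$ be the set of sites with label less than $t$. Apply the chain rule in the order of the labels and take expectations. With $i$ uniform in $\Lambda$ and independent of the labels, this gives
\[
\frac1N\,I(X:EW|B)=\int_0^1\E\,I(X_i:EW\,|\,B_\Lambda X_{J_t\setminus i})\,dt .
\]
By \eqref{small} there is a $t\in[1-\theta,1]$ at which the integrand is at most $\gamma_n/\theta$. For $J=J_t$ we also have
\[
\E\,S(BE|X_JW)\le S(BE|XW)+\E\,|\Lambda\setminus J|\log|\X|\le N(\gamma_n+\theta\log|\X|).
\]
Apply Lemma \ref{monogamy} to the conditional states $\omega^{X_J,W}$ on $B_\Lambda E$. By Jensen's inequality,
\[
\E\sep_i(\omega^{X_J,W})\le C_d\sqrt{\gamma_n+\theta\log|\X|}.
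\]
For large $n$ this bound and $\gamma_n/\theta$ add up to at most $\eta$, and the event $V+i\subset J$ has probability at least $1/3$. So we can fix $i$ and $J\supset V+i$ such that
\begin{equation}\label{choice}
I(X_i:EW|B_\Lambda X_{J\setminus i})+\E\sep_i(\omega^{X_J,W})\le3\eta .
\end{equation}

Let $U=X_{(V+i)\setminus i}$ be the context of $i$. Let $F$ consist of $B_{\Lambda\setminus i}$, $E$, $W$ and $X_{J\setminus(V+i)}$. The chain rule gives
\[
I(X_i:F|B_iU)=I(X_i:B_{\Lambda\setminus i}X_{J\setminus(V+i)}|B_iU)+I(X_i:EW|B_\Lambda X_{J\setminus i}).
\]
The first term on the right depends only on $\Psi_\Lambda$, in which each $B_j$ is prepared from $X_j$ alone. By data processing it is at most $I(X_i:X_{\Lambda\setminus i}|U)$, and this is at most $\eta$ by \eqref{window}.

Let $\tau^{u,x}$ be the state of $B_iF$ given $U=u$ and $X_i=x$. Its marginal on $B_i$ is exactly $\rho_x$. From \eqref{seplabel} and \eqref{choice} we obtain
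\[
I(X_i:F|B_iU)+\E\sep(\tau^{U,X_i})\le4\eta .
\]
Hence there is a good context $u$ such that, conditionally on $U=u$, this sum is at most $4\eta/\kappa$. For this context $I(X_i:F|B_i)\le4\eta/\kappa$, and $\sep(\tau^{u,x})\le4\eta/\kappa^2$ for every $x$. The number $\kappa$ does not depend on $\eta$. So Lemma \ref{rigid} applies, and the signals are sectorwise pure. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{pauli}:}
The average signal is $1/d$, and each signal has entropy $\log(d/2)$. So $\chi=\log2$.

For a message $\x$ put $x_\Lambda=\bigotimes_ix_i$. Then $\tr(x_\Lambda\rho_\x)=1$. Orthogonality of the Pauli strings gives, for every operator $b$,
\[
\E\,|\tr(x_\Lambda b)|^2\le\frac{d^N\|b\|_2^2}{(d^2-1)^N}\le(d-d^{-1})^{-N}\|b\|_1^2 .
\]
Apply this to the images under $D_w$ of the $K^2$ matrix units, which have trace norm at most one. We get $\E\|D_w^*(x_\Lambda)\|_2^2\le K^2(d-d^{-1})^{-N}$ for every $w$. For a code of error at most $1/4$ it follows that
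\[
\tfrac12\le\E\tr(x_\Lambda\hat\rho_\x)\le\E\|D_w^*(x_\Lambda)\|_2\le K(d-d^{-1})^{-N/2}.
\]
With Theorem \ref{coding}, this is the lower bound.

For the upper bound, label the standard basis by $\mathbb F_2^{2k}=V_1\oplus V_2$, where $\dim V_1=\dim V_2=k$. Let $\mathcal K$ be the span of the vectors $|v\rangle$ with $v\in V_1\cup V_2$. Then $\dim\mathcal K<2\sqrt d$.

Every $x\in\X$ has a unit eigenvector $f_x\in\mathcal K$ with eigenvalue $1$. To see this, note that $x$ maps $|v\rangle$ to a multiple of $|v+a\rangle$ for some fixed $a=a_1+a_2$ with $a_j\in V_j$. If $a\ne0$, take $f_x=(|a_1\rangle+x|a_1\rangle)/\sqrt2$. If $a=0$, the diagonal entries of $x$ form, up to sign, a non-trivial character. This character takes both signs on $V_1\cup V_2$.

At each site let the parties share a uniformly random element $w$ of the Pauli group. The sender transmits $f_{w^*xw}$, and the receiver applies $w$. The output lies in the eigenspace of $x$ for the eigenvalue $1$. Its average commutes with every Pauli string that commutes with $x$, so it is a linear combination of $1$ and $x$. Hence it equals $\rho_x$. This code has error zero and dimension less than $(2\sqrt d)^N$. \qed

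\section{Comment}

Theorem \ref{holevo} can also be read as a statement about channels. Consider a classical-quantum channel with faithful outputs, and suppose that a capacity achieving input law charges two letters whose outputs do not commute. Simulating this channel with noiseless qubits and shared randomness then takes strictly more than its capacity. So for such channels the entanglement in the quantum reverse Shannon theorem \cite{qrst} cannot be replaced by shared randomness, even at the rate of the unassisted capacity.

We have not found a closed formula for $r$, and we do not know whether $r=R_1$ for independent letters. It also remains to characterize the equality $r=\chi$ for degenerate message processes, and to treat sources whose signals are correlated for a fixed message.

\begin{thebibliography}{99}

\bibitem{aklv} I. Arad, A. Kitaev, Z. Landau, U. Vazirani, An area law and sub-exponential algorithm for 1D systems, arXiv:1301.1162

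\bibitem{nayak} S. Bab Hadiashar, A. Nayak, On the entanglement cost of one-shot compression, Quantum 4, 286 (2020)

\bibitem{barnum} H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa, B. Schumacher, On quantum coding for ensembles of mixed states, J. Phys. A 34, 6767-6785 (2001)

\bibitem{qrst} C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor, A. Winter, The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels, IEEE Trans. Inf. Theory 60, 2926-2959 (2014)

\bibitem{rsp} C. H. Bennett, P. Hayden, D. Leung, P. W. Shor, A. Winter, Remote preparation of quantum states, IEEE Trans. Inf. Theory 51, 56-74 (2005)

\bibitem{bsst} C. H. Bennett, P. W. Shor, J. A. Smolin, A. V. Thapliyal, Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem, IEEE Trans. Inf. Theory 48, 2637-2655 (2002)

\bibitem{bkss} I. Bjelakovi\'c, T. Kr\"uger, Ra. Siegmund-Schultze, A. Szko\l a, The Shannon-McMillan theorem for ergodic quantum lattice systems, Invent. Math. 155, 203-222 (2004)

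\bibitem{bs} I. Bjelakovi\'c, A. Szko\l a, The data compression theorem for ergodic quantum information sources, Quantum Inf. Process. 4, 49-63 (2005)

\bibitem{bh} F. G. S. L. Brand\~ao, A. W. Harrow, Product-state approximations to quantum states, Commun. Math. Phys. 342, 47-80 (2016)

\bibitem{dvc} W. D\"ur, G. Vidal, J. I. Cirac, Visible compression of commuting mixed states, Phys. Rev. A 64, 022308 (2001)

\bibitem{fr} O. Fawzi, R. Renner, Quantum conditional mutual information and approximate Markov chains, Commun. Math. Phys. 340, 575-611 (2015)

\bibitem{gvv} D. Goderis, A. Verbeure, P. Vets, Non-commutative central limits, Probab. Theory Relat. Fields 82, 527-544 (1989)

\bibitem{hjmr} P. Harsha, R. Jain, D. McAllester, J. Radhakrishnan, The communication complexity of correlation, IEEE Trans. Inf. Theory 56, 438-449 (2010)

\bibitem{hayashi} M. Hayashi, Optimal visible compression rate for mixed states is determined by entanglement of purification, Phys. Rev. A 73, 060301 (2006)

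\bibitem{hjpw} P. Hayden, R. Jozsa, D. Petz, A. Winter, Structure of states which satisfy strong subadditivity of quantum entropy with equality, Commun. Math. Phys. 246, 359-374 (2004)

\bibitem{hoeffding} W. Hoeffding, A class of statistics with asymptotically normal distribution, Ann. Math. Stat. 19, 293-325 (1948)

\bibitem{horodecki98} M. Horodecki, Limits for compression of quantum information carried by ensembles of mixed states, Phys. Rev. A 57, 3364 (1998)

\bibitem{horodecki00} M. Horodecki, Optimal compression for mixed signal states, Phys. Rev. A 61, 052309 (2000)

\bibitem{jrs} R. Jain, J. Radhakrishnan, P. Sen, Prior entanglement, message compression and privacy in quantum communication, Proc. 20th IEEE Conference on Computational Complexity, 285-296 (2005)

\bibitem{kkl} Z. B. Khanian, K. Kuroiwa, D. Leung, Rate-distortion theory for mixed states, arXiv:2208.11698

\bibitem{ki} M. Koashi, N. Imoto, Compressibility of quantum mixed-state signals, Phys. Rev. Lett. 87, 017902 (2001)

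\bibitem{lindblad} G. Lindblad, A general no-cloning theorem, Lett. Math. Phys. 47, 189-196 (1999)

\bibitem{mmu} C. M\'easson, A. Montanari, R. Urbanke, Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding, IEEE Trans. Inf. Theory 54, 5277-5307 (2008)

\bibitem{ow} D. Ornstein, B. Weiss, The Shannon-McMillan-Breiman theorem for a class of amenable groups, Israel J. Math. 44, 53-60 (1983)

\bibitem{mosonyi} D. Petz, M. Mosonyi, Stationary quantum source coding, J. Math. Phys. 42, 4857-4864 (2001)

\bibitem{schumacher} B. Schumacher, Quantum coding, Phys. Rev. A 51, 2738-2747 (1995)

\bibitem{winter02} A. Winter, Compression of sources of probability distributions and density operators, arXiv:quant-ph/0208131

\bibitem{winter16} A. Winter, Tight uniform continuity bounds for quantum entropies, Commun. Math. Phys. 347, 291-313 (2016)

\bibitem{wm} H. M. Wiseman, G. J. Milburn, Quantum Measurement and Control, Cambridge University Press, Cambridge 2010

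\end{thebibliography}
\end{document}
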